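\documentclass{appolb}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vD}{\boldsymbol{\Delta}}

\begin{document}
\title{Colour dipoles and photon helicity flip\\ in deeply virtual Compton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
I show that, in the dipole model, the three photon helicity amplitudes of Deeply Virtual Compton Scattering (DVCS) obey an exact sum rule in $Q^2$. It holds at every $t$, to all twists and for any dipole amplitude, with an explicit quark-mass term. For massless quarks it is the only relation, and DVCS fixes exactly two azimuthal harmonics of the dipole amplitude once the rest is given. For arbitrary masses, positivity gives optimal bounds on both helicity-flip amplitudes in terms of the forward one. These predict an azimuthal asymmetry even when the amplitude has no real part.
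\end{abstract}
\medskip

What if the photon changes its helicity? The dipole analysis of DVCS in~\cite{rs,mss} keeps only the helicity-conserving amplitude, and computes the cross-section and asymmetries in two particular models. At $t\neq0$ there are two more amplitudes. They were derived by Hatta, Xiao and Yuan~\cite{hxy} and, with quark masses, by M\"antysaari, Roy, Salazar and Schenke~\cite{mrss}, who evaluated them in specific models of the target. In collinear factorisation they are expressed through leading-twist distributions only after dynamical higher twists are dropped\footnote{This is the Wandzura--Wilczek approximation~\cite{kpst,rw}. The kinematic corrections are known to twist six~\cite{bjm}. For the matching of the dipole and collinear descriptions, see~\cite{hxy,match}.}. To my knowledge, no relation between the three amplitudes has been given for an arbitrary dipole amplitude. Here we derive one~(I), show that it is complete~(II) and bound the flip amplitudes optimally~(III). \textit{No model of the dipole cross-section is used.}\\

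We start from the leading-order eikonal amplitudes of~\cite{hxy,mrss}. Let $N(\vr,\vb)$ be the scattering amplitude of a dipole of size $\vr$ and midpoint $\vb$, let $t=-\Delta^2$, and let $\phi$ be the angle between $\vr$ and $\vD$. For a quark of mass $m$ and momentum fraction $z$, write
\begin{gather*}
v=2z-1,\qquad \zeta=z(1-z)=\tfrac14(1-v^2),\qquad \delta=\zeta Q^2,\qquad \epsilon^2=\delta+m^2,\\
f(\delta)=\epsilon K_1(\epsilon r),\qquad g(\delta)=K_0(\epsilon r),\qquad f_0=f(0),\qquad g_0=g(0),\\
\kappa=\tfrac12\vr\cdot\vD,\qquad C=\cos v\kappa,\qquad S=\sin v\kappa,\qquad \av{\ldots}=\int_0^1dz\,\ldots
\end{gather*}
For $m=0$ we have $f_0=1/r$, and terms with $m^2g_0$ are absent.

Let $A_\parallel$ and $A_\perp$ be the amplitudes with both photons polarised in, or normal to, the scattering plane. Let $A_L$ be the amplitude for a longitudinal photon to become an in-plane one. Summing over flavours $j$,
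\begin{equation}
A_i=\sum_j\frac{N_c\alpha e_j^2}{2\pi^2}\int d^2r\,\sigma(\vr,\vD)\,a_i,\qquad
\sigma=2\int d^2b\,e^{-i\vD\cdot\vb}N(\vr,\vb),
\label{amp}
\end{equation}
with the kernels
\begin{align}
a_\parallel&=\av{C\left[(1-4\zeta\cos^2\phi)f_0f+m^2g_0g\right]},\nonumber\\
a_\perp&=\av{C\left[(1-4\zeta\sin^2\phi)f_0f+m^2g_0g\right]},\label{kernels}\\
a_L&=2Q\cos\phi\;f_0\av{\zeta vSg}.\nonumber
\end{align}
An overall phase of $A_L$ has been removed. The helicity-conserving amplitude is $A=\frac12(A_\parallel+A_\perp)$ and the double-flip amplitude is $A_F=\frac12(A_\parallel-A_\perp)$. At $t=0$ and for real $N$, $A$ is the imaginary forward amplitude of~\cite{mss}.

We assume that $\sigma$ does not depend on $z$ or $Q$, and that $|\sigma|\le\mbox{const}\times r^\eta$ for some $0<\eta<1$. This allows for colour transparency, for saturation and for a slow growth at large $r$. The function $\sigma$ may be complex, so the real part of the amplitude is included. Integrals over $Q$ are taken at fixed $W$ or at fixed $x$, according to which of them $\sigma$ depends on\footnote{The FKS model of~\cite{rs,mss}, with any impact-parameter profile, is covered, since its modification of the wave function can be absorbed into $\sigma$. The MFGS model has a further dependence on $Q$. Only the bounds (\ref{b2}) and (\ref{b3}), which involve a single $Q$, apply to it.}.\\

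\noindent
\textbf{(I)} \textit{Let $U(Q)=\int_Q^\infty dq\,A_L(q)$. For all $Q>0$ and $t<0$,}
\begin{equation}
A_\perp=\frac1{Q^2}\int_0^{Q^2}\!dq^2A_F
+\frac1\Delta\left[4U-\Big(Q+\frac tQ\Big)A_L+\frac{2t}{Q^2}\int_0^Q\!dq\,A_L\right]+R.
\label{sumrule}
\end{equation}
\textit{The term $R$ vanishes for massless quarks. In general it is given by (\ref{amp}) with the kernel}
\begin{equation}
a_R=m^2\left[g_0\av{Cg}+f_0\av{vwf/\epsilon^2}\right],\qquad w=vC-S/\kappa .
\label{rem}
\end{equation}

It is enough to prove this for the kernels at fixed $\vr$\footnote{We have $f,f_0\le1/r$, $\int_0^\infty f\,d\delta\le4/r^3$ and $\int_0^\infty \zeta g\,Q\,dQ=f_0/r$. Hence every kernel in (\ref{sumrule}) is bounded by $\mbox{const}\times\min(r^{-2},r^{-3})$, even with the modulus taken inside the $q$ integrals. The $\vr$ and $q$ integrations may therefore be exchanged.}. We use
\begin{equation}
f'=-\frac r2\,g,\qquad g'=-\frac{r}{2\epsilon^2}\,f,\qquad \partial_v\delta=-\frac{vQ^2}2,
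\label{der}
\end{equation}
and integrate by parts in $v$. No boundary terms arise, because each contains a factor that vanishes at $\zeta=0$. Define
\[
X=f_0\av{Cf},\qquad Y=f_0\av{\zeta Cf},\qquad Z=f_0\av{vSf}/\kappa .
\]
Since $\int_Q^\infty\zeta g\,q\,dq=f/r$, the kernel of $U$ is
\begin{equation}
u=\frac{2\cos\phi}r\,f_0\av{vSf}=\Delta\cos^2\phi\;Z.
\label{u}
\end{equation}
Since $vQ^2g=(4/r)\,\partial_vf$ and $\partial_v(\zeta S)=\kappa\zeta C-vS/2$,
\begin{equation}
Qa_L=\frac{8\cos\phi}r\,f_0\av{\zeta S\,\partial_vf}=\Delta\cos^2\phi\,(2Z-4Y).
\label{aL}
\end{equation}
With $F(\delta)=\int_0^\delta f\,d\delta'$ and $C=\partial_vS/\kappa$,
\begin{equation}
\int_0^{Q^2}dq^2\,a_F=-2\cos2\phi\;f_0\av{CF}=-Q^2\cos2\phi\;Z.
\label{aF}
\end{equation}
Also $a_\perp=X-4Y\sin^2\phi+m^2g_0\av{Cg}$. The explicit dependence on $\phi$ now cancels between the terms of (\ref{sumrule}) that have no factor $t$:
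\begin{align}
a_\perp-\frac1{Q^2}\int_0^{Q^2}\!dq^2a_F-\frac{4u-Qa_L}\Delta
&=X-4Y-Z+m^2g_0\av{Cg}\nonumber\\
&=f_0\av{vwf}+m^2g_0\av{Cg}.
\label{part1}
\end{align}

For the terms with a factor $t$, put $H(\delta)=r\delta g+2(f-f_0)$. Then $H(0)=0$, and (\ref{der}) gives $H'=-r^2\delta f/2\epsilon^2$. Using $\partial_vw=-\kappa vS$, we find
\begin{align}
\frac t{\Delta Q^2}\left[Qa_L+2u-2u|_{Q=0}\right]
&=-\frac{4\kappa f_0}{Q^2r^2}\av{vSH}
=-\frac{4f_0}{Q^2r^2}\av{w\,\partial_vH}\nonumber\\
&=-f_0\av{vwf\,\delta/\epsilon^2}.
\label{part2}
\end{align}
The sum of (\ref{part1}) and (\ref{part2}) is (\ref{rem}), which proves (I).\\

For bounded $\sigma$ and fixed $Q$ and $t$, the mass term is $O(m^2\ln^2m)$ as $m\to0$. Indeed, $|vw|\le\min(2,\kappa^2/3)$, $f_0\le1/r$ and $\int_0^\infty g_0g\,r\,dr=\ln(\epsilon/m)/\delta$. Each radial integral in $R$ is thus at most of order $m^2|\ln m|/\epsilon^2$, and $\av{1/\epsilon^2}=O(|\ln m|)$.

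The sum rule can be tested in a finite window of $Q$. After multiplication by $Q^2$, the unmeasured parts of the integrals contribute only $c_1(t)+c_2(t)Q^2$. It can also be solved for the longitudinal amplitude. Since $A_L=-dU/dQ$, it reads
\[
Q^2(Q^2+t)\frac{dU}{dQ^2}+(2Q^2-t)U=\Sigma-tU(0),
\]
where $\Sigma=\frac12\Delta\big[Q^2(A_\perp-R)-\int_0^{Q^2}dq^2A_F\big]$. An integrating factor is $(1+t/Q^2)^2$, and $U$ is finite at $Q^2=-t$. Therefore
\begin{equation}
U(Q)=\frac{Q^2}{(Q^2+t)^3}\int_{-t}^{Q^2}dq^2\Big(1+\frac t{q^2}\Big)^2\left[\Sigma(q)-tU(0)\right].
\label{solution}
\end{equation}
\textit{For massless quarks, the transverse amplitudes fix $A_L$ at all $Q$, up to one number for each $t$, and this number enters multiplied by $t$.}\\

Is there a second relation, and how much of $\sigma$ do the amplitudes determine?\footnote{An approximate extraction of the dipole $S$-matrix from meson production was made in~\cite{msm}. The inclusive inverse problem was studied in~\cite{hks}, and uniqueness was proved in~\cite{inv} for massless quarks and amplitudes that vanish at large $r$. That DVCS is sensitive to the elliptic harmonic $\sigma_2$ was pointed out in~\cite{hxy}. Part (c) below is a dipole analogue of the shadow distributions of~\cite{shadow}.} We answer for $m=0$ and fixed $t<0$. Let $Y_c$ and $Y_s$ be given by (\ref{amp}) with the kernels $Y\cos^2\phi$ and $Y\sin^2\phi$. By (\ref{kernels}), (\ref{u}) and (\ref{aL}),
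\begin{equation}
Y_c=\frac{2U-QA_L}{4\Delta}=\frac1{4\Delta Q}\frac{d(Q^2U)}{dQ},\qquad Y_s=Y_c+\frac{A_F}2.
\label{Ycs}
\end{equation}
As $U$ is bounded, the pair $(Y_c,Y_s)$ is equivalent to $(A_L,A_F)$. By (I), it also fixes $A$.

Change variables from $(r,v)$ to\footnote{The variable $h$ is that of light-front holography~\cite{bdt}.} $h=r\sqrt\zeta$ and $\ell=vr/2$, and put $\rho=r/2=\sqrt{h^2+\ell^2}$. Then $f_0f=QhK_1(Qh)/r^2$, $\zeta=h^2/4\rho^2$ and $d^2r\,dz/r^2=d\phi\,dh\,d\ell\;h/2\rho^3$. With $\mathcal N=\sum_jN_c\alpha e_j^2/16\pi^2$, we obtain
\begin{align}
Y_{c,s}(Q)&=\mathcal N\int_0^\infty dh\;QhK_1(Qh)\,h^3G_{c,s}(h^2),\label{YG}\\
\begin{pmatrix}G_c\\G_s\end{pmatrix}&=\int_0^{2\pi}d\phi\begin{pmatrix}\cos^2\phi\\ \sin^2\phi\end{pmatrix}\int_{-\infty}^\infty d\ell\,\cos(\Delta\ell\cos\phi)\,\frac{\sigma}{\rho^5}.\label{G}
\end{align}

\noindent
\textbf{(II)} \textit{Fix a radius $r_0$, and consider continuous amplitudes of the form $\sigma=\sigma_0(r)+2\sigma_2(r)\cos2\phi$.}

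\textit{(a) Two such amplitudes that agree for $r>r_0$, and give the same $A_L$ and $A_F$ at all $Q$, are equal.}

\textit{(b) Any two smooth functions $G_c(\xi)$, $G_s(\xi)$ on $\xi\ge0$ that vanish for $\xi\ge r_0^2/4$ arise from such an amplitude. The flip amplitudes are thus independent, and in this sense (\ref{sumrule}) is the only relation.}

\textit{(c) Any smooth combination of higher harmonics, supported in an annulus $0<r_1<r<r_0$, can be added to $\sigma$ without changing $A$, $A_L$ or $A_F$ at any $Q$, provided $\sigma_0$ and $\sigma_2$ are adjusted for $r<r_0$.}\\

By linearity we may take $\sigma=0$ for $r>r_0$. For $0<\mathrm{Re}\,p<\eta$, the Mellin transform of (\ref{YG}) converges absolutely and gives
\begin{equation}
\int_0^\infty dQ\,Q^{p-1}Y_{c,s}=\mathcal N\,2^{p-1}\,\Gamma\Big(\frac p2\Big)\Gamma\Big(\frac p2+1\Big)\int_0^\infty dh\,h^{3-p}G_{c,s}(h^2).
\label{mellin}
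\end{equation}
The Gamma functions have no zeros, so $Y_{c,s}$ determine $G=(G_c,G_s)^T$.

Next put $n(\rho^2)=(\sigma_0,\sigma_2)^T/\rho^5$. Then (\ref{G}) becomes
\[
G(\xi)=\int_\xi^\infty\frac{d\xi'}{\sqrt{\xi'-\xi}}\int_0^{2\pi}d\phi\,\cos\big(\Delta\cos\phi\,\sqrt{\xi'-\xi}\,\big)P(\phi)\,n(\xi'),
\]
with
\[
P(\phi)=\begin{pmatrix}\cos^2\phi&2\cos^2\phi\cos2\phi\\ \sin^2\phi&2\sin^2\phi\cos2\phi\end{pmatrix}.
\]
Apply the Abel operator $\int_\xi^\infty d\xi'\,(\xi'-\xi)^{-1/2}$, use
\[
\int_0^\lambda d\lambda'\,\frac{\cos(a\sqrt{\lambda'})}{\sqrt{\lambda'(\lambda-\lambda')}}=\pi J_0(a\sqrt\lambda),
\]
and differentiate. The result is
\begin{equation}
L(0)\,n(\xi)+\int_\xi^{r_0^2/4}d\xi'\,L'(\xi'-\xi)\,n(\xi')=-\frac d{d\xi}\int_\xi^\infty\frac{G(\xi')\,d\xi'}{\sqrt{\xi'-\xi}},
\label{volterra}
\end{equation}
where
\[
L(\lambda)=\pi\int_0^{2\pi}d\phi\,J_0(\Delta\cos\phi\,\sqrt\lambda)\,P(\phi),\qquad L(0)=\pi^2\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
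\]
The matrix $L$ is entire in $\lambda$ and $L(0)$ is invertible. So (\ref{volterra}) is a Volterra equation of the second kind. On each interval $[\xi_1,r_0^2/4]$ with $\xi_1>0$ it has a unique solution, found by iteration, with $k$-th term bounded by $\mbox{const}^k/k!$. This proves (a), and (\ref{Ycs}), (\ref{mellin}) and (\ref{volterra}) are an explicit reconstruction.

For smooth $G$, the right side of (\ref{volterra}) is continuous down to $\xi=0$. So is $n$, and hence $\sigma_{0,2}=O(r^5)$. The steps can be reversed, because the Abel operator is injective and both sides vanish for $\xi\ge r_0^2/4$. This proves (b). For (c), compute the smooth functions $G$ of the added term from (\ref{G}), and cancel them using (b).\\

We now restore the quark masses and use positivity\footnote{Bounding a ratio of observables by the ratio of their kernels is the method of Ewerz and Nachtmann~\cite{en} for inclusive structure functions. Positivity bounds on helicity-flip distributions in collinear factorisation are given in~\cite{kpg}.}. Suppose that $N$ is real and non-negative, and is invariant under simultaneous rotations of $\vr$ and $\vb$, as for the imaginary amplitude on an unpolarised target. Write $A=A_0(1+Bt/2+\ldots)$, so that $A_0(Q)$ is the forward amplitude and $B$ is the usual slope. Statements that contain $B$ assume it to be finite. Define $\Lambda=\lim_{\Delta\to0}QA_L/\Delta$ and
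\begin{equation}
I[A_0]=\frac2{Q^4}\int_0^{Q^2}dq^2\,q^2A_0-A_0=-\frac1{Q^4}\int_0^{Q^2}dq^2\,q^4\,\frac{dA_0}{dq^2}.
\label{I}
\end{equation}

\noindent
\textbf{(III)} \textit{For any quark masses and all $t<0$, with $j_*=\max|J_2|\simeq0.4865$,}
\begin{gather}
\tfrac38\,I[A_0]\le\Lambda\le I[A_0],\label{b1}\\
\frac Q\Delta|A_L|\le\Lambda,\qquad \frac Q\Delta A_L\ge\Lambda-\tfrac34B|t|A_0,\label{b2}\\
\frac Q\Delta|A_L|+\frac2{j_*}|A_F|\le A_0,\qquad |A_F|\le\tfrac18B|t|A_0.\label{b3}
\end{gather}
\textit{For massless quarks $\Lambda=I[A_0]$. None of the constants in (\ref{b1}) and (\ref{b3}) can be improved.}\\

To prove this, introduce the positive measure
\[
\int d\mu=\sum_j\frac{N_c\alpha e_j^2}{\pi^2}\int d^2r\,d^2b\,N .
\]
The kernels are even in $\vr$, so $A_i=\int d\mu\,a_i\cos\theta$, with $\theta=\vD\cdot\vb$. Put $s_v=S/v\kappa$, so that $|s_v|\le1$. Equations (\ref{kernels}) and (\ref{aL}) give
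\begin{equation}
\frac Q\Delta\,a_L=\cos^2\phi\;Q^2rf_0\av{\zeta v^2g\,s_v}=2\cos^2\phi\;f_0\av{(v^2s_v-2\zeta C)f}.
\label{two}
\end{equation}
The first form is largest in modulus at $\Delta=0$, where it is positive. This gives the first bound in (\ref{b2}). In the second form $\cos^2\phi$ averages to $\frac12$ at $\Delta=0$, so
\begin{equation}
\Lambda=\int d\mu\,f_0\av{(1-6\zeta)f}.
\label{Lam}
\end{equation}

Split $A_0=A_1+A_m$, with $A_1=\int d\mu\,f_0\av{(1-2\zeta)f}$ and $A_m=\int d\mu\,m^2g_0\av g$. Since $v\,\delta f'=-2\zeta\,\partial_vf$, an integration by parts gives $\av{v^2\delta f'}=\av{(2\zeta-v^2)f}$. Hence
\[
\frac{d}{dQ^2}\left[Q^4\av{v^2f}\right]=Q^2\av{(1-2\zeta)f}.
\]
Together with $1-6\zeta=2v^2-(1-2\zeta)$, this shows that $\Lambda=I[A_1]$. It remains to compare the two positive quantities
\[
-\frac{dA_1}{dQ^2}=\int d\mu\,\frac r2\,f_0\av{\zeta(1-2\zeta)g},\qquad
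-\frac{dA_m}{dQ^2}=\int d\mu\,\frac r2\,m^2g_0\av{\zeta f/\epsilon^2}.
\]
The function $K_0$ is log-convex, so $K_0/K_1$ is increasing. As $\epsilon\ge m$, it follows that $m^2g_0f/\epsilon^2\le f_0g$. Further, $g$ and $1-2\zeta$ both decrease with $\zeta$. Chebyshev's integral inequality with weight $\zeta$ then gives
\[
\av{\zeta(1-2\zeta)g}\ge\frac{\av{\zeta(1-2\zeta)}}{\av\zeta}\av{\zeta g}=\frac35\av{\zeta g}.
\]
By the second form of (\ref{I}), $0\le I[A_m]\le\frac53I[A_1]$, which is (\ref{b1}). The upper end is attained for $m=0$. The lower end is approached as $Q/m\to0$, where both estimates become equalities.

For the remaining bounds, put $\mathbf p=\vb+v\vr/2$, and let $\chi$ be the angle between $\mathbf p$ and $\vr$. Averaging over rotations gives
\begin{equation}
A=\int d\mu\av{\omega J_0(\Delta p)},\qquad A_F=\int d\mu\;2f_0\av{\zeta fJ_2(\Delta p)\cos2\chi},
\label{bspace}
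\end{equation}
where $\omega=(1-2\zeta)f_0f+m^2g_0g$. Inside $\av{\ldots}$ we may replace $p^2$ by its even part in $v$, which is $\bar p^2=b^2+v^2r^2/4$. Thus
\begin{equation}
\int d\mu\av{\omega\bar p^2}=2BA_0.
\label{slope}
\end{equation}
From (\ref{Lam}) and (\ref{bspace}), $|A_F|\le\frac12j_*(A_1-\Lambda)$. Adding the first bound in (\ref{b2}) gives the first bound in (\ref{b3}).

Next, $1-6\zeta$ has zero mean and changes sign once as $|v|$ grows, from negative to positive, while $f\bar p^2$ increases with $|v|$. So $\av{(1-6\zeta)f\bar p^2}\ge0$, which implies $2f_0\av{\zeta f\bar p^2}\le\frac12\av{\omega\bar p^2}$. With $|J_2(\Delta p)|\le\Delta^2p^2/8$ and (\ref{slope}), this gives the second bound in (\ref{b3}).

Finally, use the second form in (\ref{two}) and drop the term $-2\zeta(1-C\cos\theta)\le0$:
\[
\Lambda-\frac Q\Delta A_L\le\int d\mu\;2\cos^2\phi\;f_0\av{v^2f\,(1-s_v\cos\theta)}.
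\]
Here $1-s_v\cos\theta\le\frac12(\theta^2+v^2\kappa^2)$ and $v^2f_0f\le\omega$. The rotational average of $\cos^2\phi\,(\theta^2+v^2\kappa^2)$ is at most $\frac38\Delta^2\bar p^2$. By (\ref{slope}), the second bound in (\ref{b2}) follows.

To see that (\ref{b3}) is optimal, first concentrate $N$ on very small dipoles with $\vr$ parallel to $\vb$ and $b$ fixed. Then $f$ becomes independent of $z$, so that $\Lambda/A_0\to0$, $A_F/A_0\to\frac12J_2(\Delta b)$ and $B\to b^2/2$. This saturates the first bound at the maximum of $J_2$, and the second as $\Delta b\to0$. Alternatively, take $m=0$, $b\to0$ and $1/Q\ll r\ll1/\Delta$. Then $f$ is concentrated at $\zeta=0$, so that $QA_L/\Delta A_0\to1$ and $A_F/A_0\to0$. Mixtures of the two cases approach every point on the boundary of the first bound. The bounds are homogeneous in $N$, so these examples can be scaled to respect $N\le1$. This completes the proof of (III).\\

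These results change the interpretation of the azimuthal angle asymmetry (AAA) of~\cite{rs,mss}. Let $y$ be the inelasticity and $\Phi$ the angle between the lepton and hadron planes. The pure DVCS term in the cross-section is proportional to~\cite{hxy,mrss}
\begin{multline*}
\big(1-y+\tfrac12y^2\big)\big(|A|^2+|A_F|^2\big)+(1-y)\left[|A_L|^2+2\,\mathrm{Re}(AA_F^*)\cos2\Phi\right]\\
\pm(2-y)\sqrt{1-y}\;\mathrm{Re}(A_LA_\parallel^*)\cos\Phi,
\end{multline*}
where the sign depends on the convention for $\Phi$. The last term is not removed by subtracting the Bethe--Heitler cross-section, and it needs no real part. It is even in the lepton charge, so it cancels in the numerator of the charge asymmetry.

Take $y$ small enough for the Bethe--Heitler amplitude to be negligible, and keep only the imaginary amplitudes. To first order in $\Delta$, (\ref{b1}) then gives
\begin{equation}
|\mbox{AAA}|=k\;\frac4\pi\,\frac{\sqrt{-t}}Q\;\frac{I[A_0]}{A_0},\qquad \frac38\le k\le1,
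\label{aaa}
\end{equation}
with $k=1$ for massless quarks. \textit{The $Q^2$ dependence of the forward amplitude therefore predicts a non-zero asymmetry, with or without saturation.} For example, a power law $A_0\propto Q^{-2\gamma}$ gives $I[A_0]/A_0=\gamma/(2-\gamma)$. For $\gamma=3/4$ and $\sqrt{-t}/Q=0.1$, the asymmetry (\ref{aaa}) lies between about $3\%$ and $8\%$. Modulations of this order were found in the model calculation of~\cite{mrss}.\\

In summary, the dipole model ties the three DVCS helicity amplitudes together by one exact sum rule, and confines the two flip amplitudes within optimal bounds set by the forward amplitude. All of this rests on the leading-order eikonal formula (\ref{amp}), and I make no claim about higher orders in $\alpha_s$. The sum rule closes on measurable amplitudes only for massless quarks, so the charm term in $R$ must be evaluated separately. The bounds need no such correction. A violation of (\ref{b1})--(\ref{b3}) by the imaginary amplitudes would exclude every non-negative dipole amplitude of this class at once.

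\end{document}
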